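\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{theorintro}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[theor]{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}

\title{Edge-preserving maps of the complex of partial bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The complex of partial bases of the free group $F_n$ is a counterpart of the complex of nonseparating curves of a surface. We show that for $n\geq 4$ every simplicial self-map of this complex which collapses no edge is induced by a unique outer automorphism. This fails in ranks two and three. We deduce that for $n\geq 4$ the group $\out(F_n)$ is the full automorphism group of the complex, and also of the corresponding analogue of the pants graph.
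\end{abstract}
\maketitle

\section{Introduction}
By work of Ivanov \cite{ivanov}, Korkmaz \cite{korkmaz} and Luo \cite{luo}, the automorphisms of the curve complex of a surface come from homeomorphisms, apart from a few small exceptions. For the group $\out(F_n)$ several complexes compete for the role of the curve complex, and each has its own {\it rigidity} problem: is $\out(F_n)$ its whole automorphism group? The first positive answer was given by Bridson and Vogtmann \cite{bv}, for the spine of Outer space. Aramayona and Souto \cite{as} then treated the free splitting complex, Horbez and Wade \cite{hw} the graphs of cyclic splittings, and Bestvina and Bridson \cite{bb} the free factor complex. Such theorems have algebraic consequences. For example, the last one is used by Bridson and Wade \cite{bw} to compute the abstract commensurator of $\aut(F_n)$.

One can ask for more, and drop the assumption that the map is bijective. Call a simplicial map {\it edge-preserving} if it collapses no edge. Hern\'andez Hern\'andez \cite{hernandez} and Irmak \cite{irmak} showed that edge-preserving self-maps of the curve graphs of sufficiently complicated surfaces are induced by homeomorphisms. For free groups, Hensel, Horbez and Wade \cite{hhw} have a result of this kind for injective self-maps of a graph of nonseparating free splittings, and Bering and Leininger \cite{bl} for locally injective maps into the sphere complex.

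This paper is about the {\it complex of partial bases} $\B_n$. Its vertices are the conjugacy classes of primitive elements of $F_n$, up to inversion, and a set of vertices spans a simplex if it can be represented by part of a basis. Day and Putman \cite{dp} studied this complex, with oriented vertices, as the direct translation of the complex of nonseparating curves. They used it to reprove Magnus' theorem on generators of the Torelli subgroup of $\aut(F_n)$. Its $1$-skeleton is the primitivity graph of Kapovich and Lustig \cite{kl}. It is hyperbolic by work of Bestvina and Feighn \cite{bf}, and Br\"uck and Piterman \cite{bp} proved that it is Cohen--Macaulay. As far as we know, its automorphism group has not been determined in any rank $n\geq 3$. We prove the following.

\begin{theorintro}\label{main}
Let $n\geq 4$ and let $\varphi:\B_n\rightarrow\B_n$ be an edge-preserving simplicial map. Then $\varphi$ is induced by a unique element of $\out(F_n)$.
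\end{theorintro}

The bound on $n$ is sharp, since $\B_2$ and $\B_3$ have edge-preserving retractions onto finite subcomplexes (Section \ref{ex}).

The maximal simplices of $\B_n$, which we call {\it frames}, play the role of pants decompositions. They are the vertices of the {\it frame graph} $\G_n$, in which two frames are adjacent if they differ in exactly one vertex. From Theorem \ref{main} we obtain a counterpart of the theorems of Margalit \cite{margalit} and Aramayona \cite{aramayona} on the pants graph.

\begin{theorintro}\label{rigid}
Let $n\geq 4$. The natural maps
$$\out(F_n)\rightarrow\aut(\B_n)\qquad\mbox{and}\qquad\out(F_n)\rightarrow\aut(\G_n)$$
are isomorphisms. Moreover, every isomorphism from $\G_n$ onto an induced subgraph of $\G_n$ is an automorphism.
\end{theorintro}

We do not determine $\aut(\B_3)$. Nor do we determine the automorphism group of the primitivity graph, which is a separate question because $\B_n$ is not a flag complex.

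The vertices of a simplex of $\B_n$ can be conjugated independently of each other, so a simplex does not determine a conjugacy class of free factors. For this reason there is no evident reduction to \cite{bb}, and our proof does not use the rigidity of any other complex. Instead we show that $\varphi$ respects the relation $\tr(uv)+\tr(uv^{-1})=\tr(u)\tr(v)$ between $\SL_2(\C)$-characters. Killing $n-2$ elements of a basis shows that the required relation holds on certain small subvarieties of the representation variety. By studying the effect of $\varphi$ on homology and on Alexander modules, we prove that the union of these subvarieties is Zariski dense. An endomorphism of $F_n$ is then read off from leading terms of traces, in the manner of Horowitz \cite{horowitz}. For surfaces, the reconstruction of characters from relations between traces of simple curves is due to Luo \cite{luo2}.

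Section \ref{preliminaries} contains the definitions, some classical tools and the low rank examples. Homology is treated in Section \ref{homology}, Alexander modules in Section \ref{alexander} and the trace relation in Section \ref{relation}. We prove Theorem \ref{main} in Section \ref{proof} and deduce Theorem \ref{rigid} in Section \ref{frames}.

\section{Preliminaries}\label{preliminaries}
We write $F=F_n$ and $H=H_1(F;\Z)$. The homology class of $u\in F$ is $\bar u$, and $u\sim v$ means that $u$ and $v$ are conjugate.

\subsection{Definitions and notation}
A {\it partial basis} is a subset of a free basis of $F$, and an element is {\it primitive} if it belongs to a basis. We denote by $[u]$ the union of the conjugacy classes of $u$ and $u^{-1}$. The simplices of $\B_n$ are the sets $\{[u_1],\dots,[u_k]\}$, where $\{u_1,\dots,u_k\}$ is a partial basis. A map on the vertices of $\B_n$ is therefore simplicial and edge-preserving if and only if it sends frames to frames. We abbreviate $\varphi([u])$ to $\varphi(u)$.

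We will often use, without comment, that replacing an element $x$ of a basis by a word in that basis in which $x^{\pm1}$ occurs exactly once gives another basis.

Let $\chi:F\rightarrow\Z$ be an epimorphism. A {\it $\chi$-basis} is a basis $(x_1,\dots,x_{n-1};b)$ with $\chi(x_i)=0$ for all $i$ and $\chi(b)=1$. In this situation we say that $\chi$ is {\it dual} to $b$, and we set $x_i^{(r)}=b^rx_ib^{-r}$. Every primitive element of $\ker\chi$ belongs to a $\chi$-basis: complete it to a basis and run the Euclidean algorithm on the other elements.

\subsection{Connectedness results}
We recall two theorems of Nielsen (see \cite[Chapter I]{ls}). First, any two bases are related by a sequence of permutations, inversions and moves $x_1\mapsto x_1x_2$. In particular $\aut(F)\rightarrow\GL(H)$ is onto. Second, an automorphism of $F_2$ acting trivially on homology is inner. It follows that homologous primitive elements of $F_2$ are conjugate.

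We need two relative versions of the first theorem.

\begin{lemma}\label{chibases}
Any two $\chi$-bases are related by a sequence of the following moves and their inverses:
\begin{enumerate}[(a)]
\item permuting or inverting the $x_i$,
\item $x_1\mapsto bx_1b^{-1}$,
\item $x_1\mapsto x_1x_2$,
\item $b\mapsto x_1b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We must show that the moves generate the stabilizer of $\chi$ in $\aut(F)$. Their images generate the stabilizer of $\chi$ in $\GL(H)$. By Magnus' theorem (see \cite{dp}), the kernel of $\aut(F)\rightarrow\GL(H)$ is generated by the automorphisms $x\mapsto yxy^{-1}$ and $x\mapsto yzy^{-1}z^{-1}x$, where $x,y,z$ are distinct elements of the basis and all basis elements other than $x$ are fixed.

Using (a), (b) and (c) we can conjugate $x_i$ by $b$, and multiply $x_i$ on either side by $(x_j^{(r)})^{\pm1}$ for $j\neq i$. Performing (b), (d) and the inverse of (b) gives $b\mapsto bx_1$, so we can also multiply $b$ on either side by $x_j^{\pm1}$. Each of Magnus' generators is a product of such operations.
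\end{proof}

Two frames differ by a {\it Nielsen move} if they are represented by bases of the form $(x_1,x_2,\dots,x_n)$ and $(x_1x_2,x_2,\dots,x_n)$.

\begin{lemma}\label{starconn}
Any two frames containing a vertex $v$ are joined by a sequence of Nielsen moves through frames containing $v$.
\end{lemma}
\begin{proof}
Represent the two frames by bases with the same last element $x_n$, where $v=[x_n]$. By Jensen and Wahl \cite{jw} (see also \cite[Section 4]{dp}), the stabilizer in $\aut(F)$ of the conjugacy class of $x_n$ is generated by permutations and inversions of $x_1,\dots,x_{n-1}$, left and right multiplications of one of these by another basis element, and conjugations of one basis element by another. For $i<n$, conjugating $x_i$ by $x_j$ amounts to two multiplications. Conjugating $x_n$ by $x_j$ has the same effect on frames as conjugating all the other elements by $x_j^{-1}$. Each multiplication is a Nielsen move which keeps $v$.
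\end{proof}

\subsection{Traces}
Let $R=\Hom(F,\SL_2(\C))\simeq\SL_2(\C)^n$. Each $w\in F$ defines a nonzero regular function $\tr(w)$ on the irreducible variety $R$. It depends only on $[w]$, and
\begin{equation}\label{skein}
\tr(uv)+\tr(uv^{-1})=\tr(u)\tr(v)\qquad\mbox{for all }u,v\in F.
\end{equation}
Fix a basis $Y=(y_1,\dots,y_n)$. An element which is not conjugate to a power of some $y_i$ is conjugate to a word $y_{i_1}^{d_1}\cdots y_{i_r}^{d_r}$ with $r\geq2$, all $d_j\neq0$, and $i_j\neq i_{j+1}$ for all $j$ modulo $r$. The powers $y_{i_j}^{d_j}$ are its {\it syllables}. The next lemma is essentially due to Horowitz \cite{horowitz}.

\begin{lemma}\label{leading}
There is a representation $\rho_Y$ of $F$ into $\SL_2$ over the ring $\Z[\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}][\zeta]$ such that $\tr\rho_Y(y_i^d)=\lambda_i^d+\lambda_i^{-d}$ and such that the trace of a word with $r\geq 2$ syllables as above has degree $r$ in $\zeta$, with leading coefficient a nonzero integer times
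$$\prod_{j=1}^r\left(\lambda_{i_j}^{d_j}-\lambda_{i_j}^{-d_j}\right).$$
Consequently, if $u$ is primitive and $\tr(w)=\tr(u)$, then $[w]=[u]$.
\end{lemma}
\begin{proof}
Set
$$\rho_Y(y_i^d)=\begin{pmatrix}1&0\\ i&1\end{pmatrix}\begin{pmatrix}\lambda_i^d&(\lambda_i^d-\lambda_i^{-d})\zeta\\0&\lambda_i^{-d}\end{pmatrix}\begin{pmatrix}1&0\\ -i&1\end{pmatrix}.$$
This is multiplicative in $d$. The coefficient of $\zeta$ is $(\lambda_i^d-\lambda_i^{-d})J_i$, where $J_i$ is the product of the column $(1,i)^T$ and the row $(-i,1)$. Since $\tr(J_{i_1}\cdots J_{i_r})=\prod_j(i_{j+1}-i_j)\neq0$, the first claim follows. For the second, choose $Y$ with $y_1=u$. Then $\tr\rho_Y(w)=\lambda_1+\lambda_1^{-1}$ has degree zero in $\zeta$, so $w\sim y_i^d$, and necessarily $i=1$ and $d=\pm1$.
\end{proof}

\subsection{Counterexamples in low rank}\label{ex}
The complex $\B_2$ is the Farey graph, and homology modulo $2$ defines an edge-preserving retraction onto a triangle.

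In $F_3=\langle a,b,c\rangle$, the seven words
$$a,\quad b,\quad c,\quad ab,\quad bc,\quad ca,\quad abc$$
represent the seven nonzero classes of $H/2H$. The corresponding set of vertices is invariant under cyclic permutation of $a,b,c$. Up to this symmetry, the triples which are independent modulo $2$ are
\begin{gather*}
(a,b,c),\quad(a,b,bc),\quad(a,b,ca),\quad(a,ab,bc),\quad(b,ab,bc),\quad(c,ab,bc),\\
(a,b,abc),\quad(a,ab,abc),\quad(b,ab,abc),\quad(ab,bc,abc),
\end{gather*}
and each is a basis. So sending every vertex of $\B_3$ to the word with the same class modulo $2$ is an edge-preserving retraction onto a subcomplex with seven vertices.

\section{The induced map on homology}\label{homology}
From here to the end of Section \ref{proof}, we fix $n\geq4$ and an edge-preserving simplicial map $\varphi:\B_n\rightarrow\B_n$. For $u$ primitive, let $h(u)\in H$ be the homology class of $\varphi(u)$, which is defined up to sign. Then $h$ sends bases of $F$ to bases of $H$. The aim of this section is the following statement.

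\begin{prop}\label{linear}
There is $A\in\GL(H)$ such that $h(u)=\pm A\bar u$ for every primitive $u$.
\end{prop}

We first work modulo $2$.

\begin{lemma}\label{mod2}
Let $X=(x_1,\dots,x_n)$ be a basis and let $u$ be primitive. The coordinates of $h(u)$ in the basis $h(x_1),\dots,h(x_n)$ are congruent modulo $2$ to the exponent sums of $u$ in $X$.
\end{lemma}
\begin{proof}
For a nonempty $S\subseteq\{1,\dots,n\}$, let $x_S$ be the product of the $x_i$ with $i\in S$, in increasing order. Any two of these elements form a partial basis: if $i\in S\setminus T$ and $j\in T$, replace $x_i$ by $x_S$ and then $x_j$ by $x_T$. So the $h(x_S)$ are pairwise distinct modulo $2$. If $j\in S$ we can replace $x_j$ by $x_S$, so the $j$-th coordinate of $h(x_S)$ is odd. This accounts for all $2^{n-1}$ vectors of $H/2H$ with nonzero $j$-th coordinate, so that coordinate is even when $j\notin S$. In particular $h(x_1x_2)\equiv h(x_1)+h(x_2)$.

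It follows that the linear map of $H/2H$ given by $\bar x_i\mapsto h(x_i)$ is unchanged by the move $x_1\mapsto x_1x_2$. By Nielsen's theorem it does not depend on $X$. Choosing a basis which contains $u$ proves the lemma.
\end{proof}

The next lemma is the point where the rank three example is ruled out.

\begin{lemma}\label{coplanar}
If $\{a,b\}$ is a partial basis, then $h(ab)=\pm h(a)\pm h(b)$.
\end{lemma}
\begin{proof}
Extend to a basis $(a,b,x,y,\dots)$, with image $e_1,\dots,e_n$ under $h$. Since $ab$ can replace either $a$ or $b$, we can choose signs so that
$$h(ab)=e_1+e_2+\sum_{j\geq3}k_je_j,$$
and the $k_j$ are even by Lemma \ref{mod2}. Suppose that they are not all zero. After reordering and changing a sign, we can assume $k_3>0$. All the bases below contain the last $n-4$ elements of the given one, so we omit these and work in $\Z^4=H/\langle e_5,\dots,e_n\rangle$. For $u\in\langle a,b\rangle$ set
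$$X_u=h(ux),\qquad Y_u=h(yu),\qquad Z_u=h(xyu).$$

{\bf Step 1: $Z_{vu}=\pm X_u\pm Y_v$ for all $u,v\in\langle a,b\rangle$.} Note that $uxyv\sim xyvu$. In the basis $e_1,e_2,X_u,Y_v$ we have
$$h(ab)=(\pm1,\pm1,p_1,p_2),\qquad Z_{vu}=(q_1,q_2,\pm1,\pm1),$$
where the $p_j$ and $q_i$ are even and $(p_1,p_2)\neq(0,0)$. Any two of $a,b,ab$ form a basis together with any two of $ux,yv,uxyv$. Computing determinants gives $p_jq_i\in\{0,\pm2\}$ for all $i$ and $j$. As $p_jq_i$ is divisible by $4$, it vanishes. Hence $q_1=q_2=0$.

{\bf Step 2: the first three coordinates of $X_u$ and $Z_u$.} We return to the basis $e_1,\dots,e_4$. Let $t$ be $ux$ or $xyu$. Then $t$, $y$ and any two of $a,b,ab$ form a basis. So we can normalize $h(t)=(\alpha,\beta,1,*)$, and then $1-k_3\alpha=\pm1$ and $1-k_3\beta=\pm1$. Since $k_3$ is positive and even, $\alpha,\beta\in\{0,1\}$. Let $p(u)\in\{0,1\}^2$ record the parities of the exponent sums of $u$. By Lemma \ref{mod2},
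$$X_u=(p(u),1,\xi_u),\qquad Z_u=(p(u),1,\eta_u),$$
where $\xi_u$ is even and $\xi_1=0$.

{\bf Step 3: the contradiction.} By Step 1, $Y_v=\pm(Z_{vu}+\varepsilon_vX_u)$ for a sign $\varepsilon_v$. The third coordinate shows that $\varepsilon_v$ does not depend on $u$.

Take $v=ab$. If $\varepsilon_v=-1$, the choices $u=1$ and $u=a$ give $\pm(1,1)$ and $\pm(-1,1)$ for the first two coordinates of $Y_v$, which is impossible. So $Y_{ab}=\pm(1,1,2,\delta)$, where $\delta=\eta_{abu}+\xi_u$ for every $u$. As $e_1,e_2,X_u,Y_{ab}$ is a basis, $\delta-2\xi_u=\pm1$. Taking $u=1$ gives $\delta=\pm1$. Since $\xi_u$ is even, it follows that $\xi_u=0$, and thus $\eta_u=\delta$, for every $u$.

Now take $v=a$. If $\varepsilon_v=-1$, the choices $u=1$ and $u=a$ give $Y_a=\pm(1,0,0,\delta)$ and $Y_a=\pm(-1,0,0,\delta)$. If $\varepsilon_v=1$, the choices $u=1$ and $u=b$ give $Y_a=\pm(1,0,2,\delta)$ and $Y_a=\pm(1,2,2,\delta)$. Both cases are impossible.
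\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Let $\{t,a,b\}$ be a partial basis and fix $e_t=\pm h(t)$. By Lemma \ref{coplanar} there are unique $e_a=\pm h(a)$ and $e_b=\pm h(b)$ with $h(ta)=\pm(e_t+e_a)$ and $h(tb)=\pm(e_t+e_b)$. Applying the lemma to both sides of $(ta)b\sim(bt)a$ gives $h(tab)=\pm(e_t+e_a+e_b)$. Both $h(ab)$ and $h(a^{-1}b)$ lie in $\langle e_a,e_b\rangle$. So applying the lemma to $t(ab)$ and to $(ta)^{-1}(tb)=a^{-1}b$ gives
\begin{equation}\label{square}
h(ab)=\pm(e_a+e_b),\qquad h(ab^{-1})=\pm h(a^{-1}b)=\pm(e_a-e_b).
\end{equation}
In particular $h(ab)\neq\pm h(ab^{-1})$ for every partial basis $\{a,b\}$.

Let $X$ be a basis. Taking $t=x_n$ in \eqref{square}, and using the last remark for the pairs containing $x_n$, we find $A_X\in\GL(H)$ such that $h(u)=\pm A_X\bar u$ whenever $u=x_i$ or $u=x_ix_j^{\pm1}$ with $i\neq j$. For any subset of $X$, the conditions involving only that subset determine $A_X$ on its span, up to a global sign.

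Permutations and inversions do not change $\pm A_X$. Let $X'$ be obtained by the move $x_1\mapsto x_1x_2$, and write $e_i=A_X\bar x_i$. We can assume $A_{X'}\bar x_i=e_i$ for $i\geq2$. We have $A_{X'}(\bar x_1+\bar x_2)=\pm(e_1+e_2)$, and also $A_{X'}\bar x_1=\pm e_1$ because $x_1=(x_1x_2)x_2^{-1}$. Hence $A_{X'}=A_X$. So $\pm A_X$ does not depend on $X$.
\end{proof}

After composing $\varphi$ with an automorphism of $F$, {\it we assume from now on that $A$ is the identity}. For $u$ primitive, we denote by $u^*$ the conjugacy class contained in $\varphi(u)$ which is homologous to $u$.

\section{The induced maps on Alexander modules}\label{alexander}
Fix an epimorphism $\chi:F\rightarrow\Z$. Let $M=M_\chi$ be the abelianization of $\ker\chi$, and let $m(u)\in M$ be the class of $u\in\ker\chi$. Then $M$ is a module over $\Lambda=\Z[s^{\pm1}]$, where $s$ acts as conjugation by any element of $\chi^{-1}(1)$. If $(x_1,\dots,x_{n-1};b)$ is a $\chi$-basis, then $\ker\chi$ is free on the $x_i^{(r)}$, so the $m(x_i)$ form a $\Lambda$-basis of $M$. The natural map $M\rightarrow H$ has kernel $(s-1)M$, and in coordinates it is evaluation at $s=1$.

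For $V,W\in M$ we write $V\doteq W$ if $V=s^rW$ for some $r\in\Z$. For a primitive $u\in\ker\chi$, the element $g(u)=m(u^*)$ is well defined up to $\doteq$, and its image in $H$ is $\bar u$. Since $\varphi$ sends frames to frames, the $g(x_i)$ form a $\Lambda$-basis of $M$ for every $\chi$-basis.

\begin{prop}\label{semilinear}
There are an integer $\kappa=\kappa_\chi\neq0$ and an additive map $L:M\rightarrow M$, with $L(sV)=s^\kappa L(V)$ for all $V$, such that $g(u)\doteq Lm(u)$ for every primitive $u\in\ker\chi$.
\end{prop}

We split the proof into three lemmas. The first two follow the pattern of the fundamental theorem of projective geometry.

\begin{lemma}\label{coplanar2}
For every $\chi$-basis there is $r\in\Z$ with $g(x_1x_2)\doteq g(x_1)+s^rg(x_2)$.
\end{lemma}
\begin{proof}
Let $e_i=g(x_i)$. The coefficients of $e_1$ and $e_2$ in $g(x_1x_2)$ are units of $\Lambda$ with value $1$ at $s=1$, that is, powers of $s$. After rescaling,
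$$g(x_1x_2)=e_1+e_2+\sum_{j\geq3}k_je_j,\qquad k_j(1)=0.$$
By symmetry it is enough to show that $k=k_3$ vanishes. We work modulo $e_4,\dots,e_{n-1}$.

Let $w\in\langle x_1,x_2\rangle$ have exponent sums $(i,j)$. Then $g(x_3w)\doteq\alpha_we_1+\beta_we_2+e_3$, with $\alpha_w(1)=i$ and $\beta_w(1)=j$. Since $(x_1x_2,x_2,x_3w)$ is a basis of $\langle x_1,x_2,x_3\rangle$, the determinant $1-k\alpha_w$ is a unit, hence a power of $s$. Differentiating at $s=1$ shows that the exponent is $-k'(1)i$. The same applies to $\beta_w$. So, with $q=s^{-k'(1)}$,
$$k\alpha_w=1-q^i,\qquad k\beta_w=1-q^j.$$
If $(w,w')$ is a basis of $\langle x_1,x_2\rangle$, then $(x_3w,x_3w',x_3)$ is a basis of $\langle x_1,x_2,x_3\rangle$, and so $\alpha_w\beta_{w'}-\beta_w\alpha_{w'}$ is a unit. Apply this to a basis with exponent sums $(1,0),(0,1)$ and to one with exponent sums $(2,1),(5,2)$. We find that both $(1-q)^2$ and
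$$(1-q^2)^2-(1-q)(1-q^5)=(1-q)^2(q-q^3-q^4)$$
are unit multiples of $k^2$. If $k\neq0$, then $q\neq1$ and $q-q^3-q^4$ is a unit, which is false.
\end{proof}

\begin{lemma}\label{exists}
Proposition \ref{semilinear} holds, except possibly for the condition $\kappa\neq0$.
\end{lemma}
\begin{proof}
Let $u,v,w\in\ker\chi$ be distinct elements of a $\chi$-basis. Apply Lemma \ref{coplanar2} to the three products in $(uv)w=u(vw)\sim(wu)v$. By linear independence, $g(uvw)=U+V+W$, where $U\doteq g(u)$, $V\doteq g(v)$, $W\doteq g(w)$ and
\begin{equation}\label{three}
U+V\doteq g(uv),\qquad V+W\doteq g(vw),\qquad U+W\doteq g(uw).
\end{equation}

Fix a $\chi$-basis $X$ and let $e_i=g(x_i)$. For $i\neq j$ and $\varepsilon=\pm1$, define integers $\theta_{ij}^\varepsilon(r)$ by
$$g\left(x_i(x_j^{(r)})^\varepsilon\right)\doteq e_i+\varepsilon s^{\theta_{ij}^\varepsilon(r)}e_j.$$
For distinct $i,j,k$, equation \eqref{three} for $x_i$, $(x_j^{(r)})^\varepsilon$ and $(x_k^{(r+r')})^{\delta}$ reads
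\begin{equation}\label{cocycle}
\theta_{ik}^{\delta}(r+r')=\theta_{ij}^{\varepsilon}(r)+\theta_{jk}^{\varepsilon\delta}(r').
\end{equation}
As there are at least three indices, all the $\theta_{ij}^\varepsilon$ are affine functions with a common slope $\kappa$. Rescale the $e_j$ so that $\theta^+_{1j}(0)=0$. By \eqref{cocycle}, all the $\theta_{ij}^+(0)$ then vanish. The numbers $d_{ij}=\theta^-_{ij}(0)$ satisfy $d_{ij}=d_{ik}=d_{jk}$ and $d_{ij}+d_{jk}=0$, so they vanish as well.

Define $L_X$ by $L_X(s^rm(x_i))=s^{\kappa r}e_i$. We have shown that $g(u)\doteq L_Xm(u)$ for all the {\it test words} $u=x_i$ and $u=x_i(x_j^{(r)})^{\pm1}$. Among maps of this form, the test words involving a given set of at least two of the $x_i$ determine $\kappa$, and determine $L_X$ on those $m(x_i)$ up to a common power of $s$.

We check that, up to a power of $s$, $L_X$ is unchanged by the moves of Lemma \ref{chibases}. Let $X'$ be the new basis. Moves (a) and (b) preserve the test words up to conjugation and inversion. For (c), the test words in $x_2,\dots,x_{n-1}$ are unchanged, so $\kappa$ is unchanged and we can assume $L_{X'}m(x_i)=e_i$ for $i\geq2$. Both $x_1x_2$ and $x_1=(x_1x_2)x_2^{-1}$ are test words for $X'$. Thus $L_{X'}m(x_1)\doteq e_1$ and $L_{X'}m(x_1)+e_2\doteq e_1+e_2$, which forces $L_{X'}m(x_1)=e_1$. For (d), the test words with $r=0$ are unchanged, so we can keep the same $e_i$. The slope $\kappa$ is unchanged because $x_1(x_1b)x_2(x_1b)^{-1}\sim x_1bx_2b^{-1}$.

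Since every primitive element of $\ker\chi$ lies in a $\chi$-basis, $L=L_X$ has the required property.
\end{proof}

\begin{lemma}
The integer $\kappa$ is not zero.
\end{lemma}
\begin{proof}
Choose a basis $(x,y,z,\dots)$ such that $\chi(x)=1$, $\chi(y)=-1$ and $\chi$ vanishes on the other elements. Let $\pi:F\rightarrow\Z^3$ record the exponent sums in $x,y,z$. There is a unique map $\omega:F\rightarrow\Z^3$ which vanishes on the basis and satisfies
$$\omega(uv)=\omega(u)+\omega(v)+\pi(u)\times\pi(v).$$
Set $Q(w)=\omega(w)\cdot\pi(w)\in\Z$. Since $\omega(vuv^{-1})=\omega(u)+2\pi(v)\times\pi(u)$, the function $Q$ is invariant under conjugation. The cross product is symmetric modulo $2$, so the parity of $Q(w)$ depends only on $\bar w$. For $u$ primitive let $Q^*(u)=Q(u^*)$, so that $Q^*(u)\equiv Q(u)$ modulo $2$. Now $Q$ vanishes on words of length at most two and $Q(xyz)=1$. Hence $Q^*$ is even on primitive words of length at most two, and $Q^*(xyz)$ is odd.

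Let $\chi':F\rightarrow\Z$ be any epimorphism factoring through $\pi$. Since $\pi(\ker\chi')$ lies in a plane, $\omega(u)\cdot\pi(v)$ is additive in each of $u,v\in\ker\chi'$. So it defines a biadditive form $\beta$ on $M_{\chi'}$. By Lemma \ref{exists} for $\chi'$,
\begin{equation}\label{quadratic}
Q^*(u)=\beta(Lm(u),Lm(u))\qquad\mbox{for every primitive }u\in\ker\chi'.
\end{equation}
Every partial basis $\{u,v\}$ of $\langle x,y,z\rangle$ is killed by such a $\chi'$, so
$$Q^*(uv)+Q^*(uv^{-1})=2Q^*(u)+2Q^*(v).$$
For the pairs $(xy,z)$, $(z^{-1}x,y)$ and $(x,zy)$ this gives
$$Q^*(xyz)\equiv-Q^*(xyz^{-1})\equiv Q^*(xy^{-1}z^{-1})\equiv-Q^*(xzy)\pmod 4.$$
As these numbers are odd, $Q^*(xyz)\neq Q^*(xzy)$.

On the other hand, $xyz$ and $xzy$ are homologous elements of $\ker\chi$. If $\kappa=0$, then $L$ vanishes on $(s-1)M$, and so $Lm(xyz)=Lm(xzy)$. This contradicts \eqref{quadratic} for $\chi'=\chi$.
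\end{proof}

\section{The trace relation}\label{relation}
For $u$ primitive, let $\tau(u)=\tr(u^*)$, a regular function on $R$.

\begin{prop}\label{trace}
If $\{a,b\}$ is a partial basis, then
$$\tau(ab)+\tau(ab^{-1})=\tau(a)\tau(b).$$
\end{prop}
\begin{proof}
Let $f$ be the difference of the two sides. Extend to a basis $(a,b,t_1,\dots,t_{n-2})$ and let $\chi$ be dual to $b$. Given $p=(p_1,\dots,p_{n-2})\in\Lambda^{n-2}$, choose $w_i\in\langle a,b\rangle\cap\ker\chi$ with $m(w_i)=p_i(s)m(a)$. Let $K_p$ be the normal closure of the classes $(t_iw_i)^*$, and let $R_p\subseteq R$ be the set of representations which are trivial on $K_p$.

{\bf Step 1: $f$ vanishes on $R_p$.} The $t_iw_i$ form a basis of $F$ together with any basis of $\langle a,b\rangle$, and $\varphi$ sends frames to frames. So $F/K_p$ is free of rank two, suitable representatives of $a^*$ and $b^*$ project to a basis $(\alpha,\beta)$ of it, and the classes $(ab^{\pm1})^*$ project to primitive classes. These are homologous to $\alpha\beta^{\pm1}$, hence conjugate to them by Nielsen's theorem. So $f$ vanishes on $R_p$ by \eqref{skein}.

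{\bf Step 2: the tangent spaces.} The $(t_iw_i)^*$ are represented by a partial basis, so $R_p$ is a smooth submanifold of $R$. It contains the representation $\rho_0(u)=\diag(2,1/2)^{\chi(u)}$. The tangent space $T_{\rho_0}R$ is the space of cocycles $c:F\rightarrow\mathfrak{sl}_2(\C)$ for the action $\Ad\rho_0$, and $T_{\rho_0}R_p$ consists of the cocycles vanishing on the $(t_iw_i)^*$.

Let $\sigma=\Ad\rho_0(b)$, which has eigenvalues $4$, $1$ and $1/4$. On $\ker\chi$ a cocycle is a homomorphism, and it induces an additive map $c:M\rightarrow\mathfrak{sl}_2(\C)$ with $c(sV)=\sigma c(V)$. Any such map, together with any value of $c(b)$, comes from exactly one cocycle. Since $Lm(a)$ and the $Lm(t_i)$ form a $\Lambda$-basis of $M$, the values
$$v_0=c(b),\qquad v=c(Lm(a)),\qquad v_i=c(Lm(t_i))$$
identify $T_{\rho_0}R$ with $\mathfrak{sl}_2(\C)^n$. By Proposition \ref{semilinear}, $g(t_iw_i)\doteq Lm(t_i)+p_i(s^\kappa)Lm(a)$. Therefore $T_{\rho_0}R_p$ is given by the equations
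$$v_i=-p_i(\sigma^\kappa)v,\qquad i=1,\dots,n-2.$$

{\bf Step 3: density.} Let $\mathcal{D}$ be the three-dimensional space of operators on $\mathfrak{sl}_2(\C)$ which are diagonal in an eigenbasis of $\sigma$. Since $\kappa\neq0$, the operators $1,\sigma^\kappa,\sigma^{2\kappa}$ form a basis of $\mathcal{D}$, and their integer combinations are Zariski dense in it. So the Zariski closure of $\bigcup_pT_{\rho_0}R_p$ contains all the vectors $(v_0,v,D_1v,\dots,D_{n-2}v)$ with $D_i\in\mathcal{D}$. If the three components of $v$ in the eigenbasis are nonzero, then $\mathcal{D}v=\mathfrak{sl}_2(\C)$. Hence $\bigcup_pT_{\rho_0}R_p$ is Zariski dense in $T_{\rho_0}R$.

Suppose $f\neq0$. The lowest order term of the Taylor expansion of $f$ at $\rho_0$ is then a nonzero polynomial on $T_{\rho_0}R$. By Step 1 and the smoothness of $R_p$, it vanishes on every $T_{\rho_0}R_p$. This is a contradiction.
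\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
Let $B$ be a free factor of $F$ and $\psi:B\rightarrow F$ a homomorphism. We say that $\psi$ {\it agrees} with $\varphi$ at a primitive element $u$ of $B$ if $[\psi(u)]=\varphi(u)$, and that $\psi$ {\it realizes} $\varphi$ on $B$ if this holds for all such $u$. By Lemma \ref{leading}, agreement at $u$ is equivalent to the vanishing of
$$D(u)=\tau(u)-\tr(\psi(u)).$$

\begin{rmk}\label{rule}
Let $\{u,v\}$ be a partial basis of $B$. By \eqref{skein} and Proposition \ref{trace}, if $D(u)=D(v)=0$, then $D(uv)=-D(uv^{-1})$. Moreover, if $D$ vanishes at three of $u,v,uv,uv^{-1}$, then it vanishes at the fourth. For the latter we use that the regular functions on $R$ form a domain.
\end{rmk}

Call a nontrivial word in a basis {\it short} if it involves each basis element at most once, with exponent $\pm1$. We will construct realizations on free factors of rank three and glue them together, using the following lemmas.

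\begin{lemma}\label{short}
If $\psi$ agrees with $\varphi$ at all short words of length at most three in some basis of $B$, then $\psi$ realizes $\varphi$ on $B$.
\end{lemma}

\begin{lemma}\label{rank3}
On every free factor of rank three, $\varphi$ is realized by a homomorphism.
\end{lemma}

If $\psi$ realizes $\varphi$ on $B$, it sends each primitive homology class of $B$ to plus or minus itself. So it acts on homology as multiplication by $1$ or by $-1$, and we call this number the {\it sign} of $\psi$.

\begin{lemma}\label{unique}
Let $(x_1,\dots,x_n)$ be a basis of $F$ and $B=\langle x_1,\dots,x_r\rangle$, with $r\geq2$.
\begin{enumerate}
\item If $r\geq3$ and $\psi$ realizes $\varphi$ on $B$, then the sign of $\psi$ is $\kappa_\chi$, where $\chi$ is dual to any one of $x_1,\dots,x_r$.
\item If $\psi,\psi':B\rightarrow F$ realize $\varphi$ on each $\langle x_i,x_j\rangle\subseteq B$, all with the same sign, then they differ by a conjugation of $F$.
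\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{short}]
Let $X=(x_1,x_2,\dots)$ be the basis. We first show that $D$ vanishes on all short words, as in the classical reduction of traces to words of length three. Let $w$ be short of length at least four, and assume that $D$ vanishes on all short words of smaller length. By Remark \ref{rule}, replacing a proper subword of $w$ by its inverse changes the sign of $D(w)$. If $xyz$ is a subword of length three, one such step turns it into $z^{-1}y^{-1}x^{-1}$. The same can be done in six steps, namely
$$xyz\rightarrow y^{-1}x^{-1}z\rightarrow y^{-1}z^{-1}x\rightarrow zyx$$
followed by the inversion of each letter. So $D(w)=0$.

By Nielsen's theorem, it is now enough to show that $D$ vanishes on all short words in the basis $(x_1x_2,x_2,\dots)$. Up to conjugation and inversion, those which are not short in $X$ have the form
$$w_\pm=x_1x_2\,p\,x_2^{\pm1}q,$$
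where $pq$ is empty or a short word in $x_3,x_4,\dots$.

Suppose that $p_1p_2$ is short in $X$ and does not involve $x_2$, and that $p_1$ involves $x_1$. For $\varepsilon=\pm1$, the short words $u=x_2^\varepsilon p_1$ and $v=x_2^\varepsilon p_2$ form a partial basis, and $uv^{-1}\sim p_1p_2^{-1}$ is short. By Remark \ref{rule},
\begin{equation}\label{twice}
D(x_2^\varepsilon p_1x_2^\varepsilon p_2)=0.
\end{equation}
This covers $w_+\sim x_2(qx_1)x_2p$. For $w_-$, take the partial basis formed by $u=x_2^{-1}qx_1$ and $v=x_2p$. Then $uv\sim w_-$, while $uv^{-1}=x_2^{-1}(qx_1p^{-1})x_2^{-1}$ is covered by \eqref{twice}. Hence $D(w_-)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rank3}]
Let $(t,a,b)$ be a basis of the factor, and choose a basis $Y$ of $F$ with $y_1\in a^*$ and $y_2\in b^*$. For $j,k,l\in\Z$ set
$$\gamma(j,k,l)=(ta^jb^ka^l)^*.$$
By Proposition \ref{trace}, the function $f=\tr\gamma$ satisfies
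$$f(j+1,k,l)+f(j-1,k,l)=\tr(y_1)f(j,k,l),$$
the same recurrence in $l$, and the recurrence in $k$ with coefficient $\tr(y_2)$. Consider a representation over a ring of Laurent polynomials in $\lambda_1,\lambda_2$ for which $y_i$ has trace $\lambda_i+\lambda_i^{-1}$, for $i=1,2$. On it, any solution of these three recurrences has the form
\begin{equation}\label{solution}
(\lambda_1-\lambda_1^{-1})^2(\lambda_2-\lambda_2^{-1})f(j,k,l)=\sum_{\varepsilon\in\{\pm1\}^3}A_\varepsilon\,\lambda_1^{\varepsilon_1j+\varepsilon_3l}\lambda_2^{\varepsilon_2k},
\end{equation}
where the $A_\varepsilon$ belong to the ring and do not depend on $j,k,l$.

{\bf Step 1: the shape of $\gamma_N=\gamma(N,N,N^2)$ as $N\rightarrow\infty$.} Put $E_1=N+N^2$, $E_2=N$ and $E_i=0$ for $i\geq3$. The exponent sum of $y_i$ in $\gamma_N$ is $E_i+O(1)$. In particular $\gamma_N$ has at least two syllables for large $N$. Apply \eqref{solution} to $\rho_Y$. The degree in $\zeta$ is bounded, so by Lemma \ref{leading} the number of syllables is bounded. We pass to a subsequence along which the sequence of letters is constant and each exponent is either constant or tends to $\pm\infty$. In the second case we call the syllable {\it long}.

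By Lemma \ref{leading}, the leading coefficient in $\zeta$ of the left hand side of \eqref{solution} is a nonzero constant times $\prod_iP_i(\lambda_i)$, where $P_i$ is a product of factors $\lambda_i^d-\lambda_i^{-d}$ with $d>0$. By \eqref{solution}, up to a bounded error every exponent occurring in $P_1$ is $\pm N\pm N^2$, every exponent in $P_2$ is $\pm N$, and every exponent in the other $P_i$ is $0$.

Fix $i$, and let $d_1\leq\dots\leq d_p$ be the lengths of the long syllables in the letter $y_i$. Then $P_i=\lambda_i^{\deg\Pi}\,\Pi(\lambda_i^{-2})$, where
$$\Pi(\mu)=C(\mu)(1-\mu^{d_1})\cdots(1-\mu^{d_p})$$
and $C$ is a fixed polynomial with $C(0)=1$. The top exponent of $P_i$ gives $d_1+\dots+d_p\leq E_i+O(1)$. Comparing with the exponent sum, we see that all long syllables have positive exponent and that
$$d_1+\dots+d_p=E_i+O(1).$$
In particular $p=0$ for $i\geq3$. Up to a bounded error, the exponents occurring in $\Pi$ lie in $\{0,N\}$ if $i=2$, and in $\{0,N,N^2,N+N^2\}$ if $i=1$. For large $N$ the coefficient of $\mu^{d_1}$ in $\Pi$ is negative, so $d_1$ is one of these exponents. For $i=2$ this gives $d_1=N+O(1)$ and $p=1$.

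Suppose $i=1$ and $p\geq2$. Then $d_1\leq E_1/2+O(1)$, so $d_1=N+O(1)$. Along a further subsequence there is $p'<p$ such that $d_q=O(N)$ for $q\leq p'$ and $d_q/N\rightarrow\infty$ for $q>p'$. Let $\Pi'=C\prod_{q\leq p'}(1-\mu^{d_q})$. For large $N$ we have $\deg\Pi'<d_{p'+1}$, so both $\deg\Pi'$ and $d_{p'+1}$ occur as exponents in $\Pi$. The first fact forces $p'=1$. The second then forces $d_2=N^2+O(1)$ and $p=2$.

Pass to a subsequence along which all the bounded errors are constant. If there is only one long syllable in $y_1$, split it into two. We conclude that for infinitely many $N$ the class $\gamma_N$ is represented by $W(N,N,N^2)$, where
$$W(j,k,l)=T\,y_1^{j}\,U\,v^k\,y_1^{l}\qquad\mbox{or}\qquad W(j,k,l)=T\,y_1^{l}\,U\,v^k\,y_1^{j}$$
for fixed elements $T,U\in F$ and a fixed conjugate $v$ of $y_2$.

{\bf Step 2: $[W(j,k,l)]=\varphi(ta^jb^ka^l)$ for all $j,k,l$.} By \eqref{skein}, the difference $f=\tr\gamma-\tr W$ also satisfies the three recurrences. Fix $G_1,\dots,G_n\in\SL_2(\C)$, and apply \eqref{solution} to the representation with $y_i\mapsto G_i\diag(\lambda_i,\lambda_i^{-1})G_i^{-1}$ for $i=1,2$ and $y_i\mapsto G_i$ for $i\geq3$. The left hand side vanishes at $(N,N,N^2)$ for infinitely many $N$. For large $N$, no two of the eight terms on the right have a monomial in common. So all the $A_\varepsilon$ vanish. These representations are dense in $R$, hence $f=0$, and the claim follows from Lemma \ref{leading}.

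{\bf Step 3: $U$ is a power of $y_1$.} By Step 2, $[Ty_1^jUy_1^{-j}]=\varphi(t)$ for every $j$. So $T$ or $U$ is a power of $y_1$, as otherwise the cyclically reduced length would be unbounded. If $T$ were a power of $y_1$, then $[W(j,1,-j)]=\varphi(ta^jba^{-j})$ would not depend on $j$. But if we extend $(t,a,b)$ to a basis and take $\chi$ dual to $a$, Proposition \ref{semilinear} gives
\begin{equation}\label{twist}
g(ta^jba^{-j})\doteq Lm(t)+s^{\kappa j}Lm(b),
\end{equation}
where $Lm(t)$ and $Lm(b)$ are linearly independent and $\kappa\neq0$. So these classes are pairwise distinct. Hence $U$ is a power of $y_1$, and after absorbing it into $T$ we can assume $U=1$.

{\bf Step 4: the homomorphism.} Let $\psi$ send $(t,a,b)$ to $(T,y_1,v)$ if $W$ has the first form, and to $(T^{-1},y_1^{-1},v^{-1})$ if it has the second. In both cases $[\psi(ta^jb^ka^l)]=[W(j,k,l)]$. So $\psi$ agrees with $\varphi$ at $a$, at $b$ and at all short words involving $t$. By Remark \ref{rule} for the pairs $\{t,ab^{\pm1}\}$, it also agrees with $\varphi$ at $ab^{\pm1}$. We conclude by Lemma \ref{short}.
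\end{proof}

\begin{proof}[Proof of Lemma \ref{unique}]
(1) Let $t,a,b$ be three of $x_1,\dots,x_r$, let $\chi$ be dual to $a$ and let $\varepsilon$ be the sign of $\psi$. Then
$$m(\psi(ta^jba^{-j}))=m(\psi(t))+s^{\varepsilon j}m(\psi(b)).$$
This is a unit multiple of the right hand side of \eqref{twist}, while $m(\psi(t))$ and $m(\psi(b))$ are unit multiples of $Lm(t)$ and $Lm(b)$. Comparing the ratios of the two coefficients for $j=0$ and $j=1$ gives $\varepsilon=\kappa$.

(2) Suppose first $r=2$. After a conjugation, $\psi(x_2)=\psi'(x_2)=y$. We extend $y$ to a basis of $F$ and write $\psi(x_1)=y^puy^q$ and $\psi'(x_1)=y^{p'}u'y^{q'}$, where $u$ and $u'$ are nonempty reduced words which neither begin nor end with $y^{\pm1}$. For every $k$ we have $\psi(x_1x_2^k)\sim\psi'(x_1x_2^k)$, that is, $uy^{k+p+q}\sim u'y^{k+p'+q'}$. For large $k$ both words have a unique longest syllable. So $u=u'$ and $p+q=p'+q'$, and $\psi$ and $\psi'$ differ by conjugation by $y^{p'-p}$.

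In general, we can now assume that $\psi$ and $\psi'$ coincide on $\langle x_1,x_2\rangle$. Let $z_i=\psi(x_i)$. These elements are primitive, so each generates its own centralizer, and they are independent in $H$. For $k\geq3$, the rank two case gives
$$\psi'(x_k)=z_1^pz_kz_1^{-p}=z_2^qz_kz_2^{-q}$$
for some $p$ and $q$. So $z_2^{-q}z_1^p$ is a power of $z_k$, and hence $p=q=0$.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Fix a basis $(x_1,\dots,x_n)$. For each triple of distinct indices, let $\psi_{ijk}$ realize $\varphi$ on $\langle x_i,x_j,x_k\rangle$, as provided by Lemma \ref{rank3}. By Lemma \ref{unique}(1), triples with a common index give the same sign, so all the signs are equal. By Lemma \ref{unique}(2), we can conjugate the $\psi_{12j}$ so that they coincide on $\langle x_1,x_2\rangle$. They then define an endomorphism $\psi$ of $F$. Let $z_i=\psi(x_i)$.

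We claim that $\psi$ realizes $\varphi$ on every $\langle x_i,x_j\rangle$. This is clear unless $i,j\geq3$. In that case, conjugate $\psi_{1ij}$ so that it coincides with $\psi$ on $\langle x_1,x_i\rangle$, and $\psi_{2ij}$ so that it coincides with $\psi$ on $\langle x_2,x_i\rangle$. By Lemma \ref{unique}(2) for $\langle x_1,x_j\rangle$ and $\langle x_2,x_j\rangle$,
$$\psi_{1ij}(x_j)=z_1^pz_jz_1^{-p},\qquad\psi_{2ij}(x_j)=z_2^qz_jz_2^{-q}$$
for some $p$ and $q$. By the same lemma, the restrictions of $\psi_{1ij}$ and $\psi_{2ij}$ to $\langle x_i,x_j\rangle$ differ by conjugation by a power $z_i^r$. Thus $z_2^{-q}z_i^rz_1^p$ is a power of $z_j$, and passing to homology gives $p=0$. This proves the claim.

By Lemma \ref{unique}(2) again, the restriction of $\psi$ to any $\langle x_i,x_j,x_k\rangle$ is conjugate to $\psi_{ijk}$. So, by Lemma \ref{short}, $\psi$ realizes $\varphi$ on $F$. In particular $\psi$ sends primitive elements to primitive elements. By a theorem of Lee \cite{lee}, an endomorphism of a free group of finite rank at least three with this property is an automorphism.

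Finally, two automorphisms inducing $\varphi$ have the same sign by Lemma \ref{unique}(1), so they define the same outer automorphism by Lemma \ref{unique}(2). This completes the proof.\qed

\begin{rmk}
In \cite{dp} the conjugacy classes of $u$ and $u^{-1}$ are distinct vertices. They have the same link, and exchanging them is an automorphism. For $n\geq4$ no other two vertices have the same link. Otherwise two vertices of $\B_n$ would have the same link, and sending one to the other while fixing the rest would contradict Theorem \ref{main}. So the automorphism group of the oriented complex is $(\Z/2)^V\rtimes\out(F_n)$, where $V$ is the set of vertices of $\B_n$.
\end{rmk}

\section{Rigidity of the frame graph}\label{frames}
The statement about $\B_n$ in Theorem \ref{rigid} is immediate from Theorem \ref{main}. To treat $\G_n$, we recover a face of a frame from the subgraph spanned by the frames containing it. This is the method used by Margalit \cite{margalit} for the pants graph and by Erlandsson and Fanoni \cite{ef} for multicurve graphs.

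Let $\Phi$ be an isomorphism from $\G_n$ onto an induced subgraph of $\G_n$. For a simplex $\nu$ with $n-1$ vertices, the frames containing $\nu$ span an infinite complete subgraph $C_\nu$.

\begin{lemma}\label{cliques}
For every frame $\mu$ there is a bijection $\varphi_\mu:\mu\rightarrow\Phi(\mu)$ such that
$$\Phi\left(C_{\mu\setminus\{v\}}\right)\subseteq C_{\Phi(\mu)\setminus\{\varphi_\mu(v)\}}\qquad\mbox{for every }v\in\mu.$$
\end{lemma}
\begin{proof}
Consider an infinite complete subgraph, and let $\nu$ be the intersection of two of its frames. Any other frame in it either contains $\nu$ or lies in the union of these two. So infinitely many of its frames contain $\nu$. A frame not containing $\nu$ is adjacent to at most two frames of $C_\nu$, so the whole subgraph lies in $C_\nu$. Applying this to $\Phi(C_{\mu\setminus\{v\}})$ defines $\varphi_\mu(v)$.

Let $\mu$ be represented by $(x_1,\dots,x_n)$. The frames obtained by $x_1\mapsto x_1x_3$ and by $x_2\mapsto x_2x_3$ are distinct and not adjacent, so the same holds for their images. Hence $\varphi_\mu([x_1])\neq\varphi_\mu([x_2])$. As the order of the basis is arbitrary, $\varphi_\mu$ is injective, and so it is a bijection.
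\end{proof}

\begin{lemma}\label{compatible}
If $\mu$ and $\mu'$ differ by a Nielsen move, then $\varphi_\mu=\varphi_{\mu'}$ on $\mu\cap\mu'$.
\end{lemma}
\begin{proof}
Let the move be $x_1\mapsto x_1x_2$. Both maps send $\mu\cap\mu'$ bijectively onto $\Phi(\mu)\cap\Phi(\mu')$, so it is enough to compare them at $[x_j]$ for $j\geq3$. Let $\eta$ and $\eta'$ be obtained from $\mu$ and $\mu'$ by $x_j\mapsto x_jx_2$. Then $\mu,\mu',\eta',\eta$ is an induced cycle of length four, and so is its image. With $p=\varphi_\mu([x_1])$ and $q=\varphi_\mu([x_j])$ we can write
$$\Phi(\mu)=\nu\cup\{p,q\},\qquad\Phi(\mu')=\nu\cup\{p',q\},\qquad\Phi(\eta)=\nu\cup\{p,q'\},$$
where $p'\neq q'$. The frame $\Phi(\eta')$ is adjacent to the last two, so it consists of $\nu$, one of $p',q$ and one of $p,q'$. Since it is neither equal nor adjacent to $\Phi(\mu)$, it is $\nu\cup\{p',q'\}$. This means that $\varphi_{\mu'}([x_j])=q$.
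\end{proof}

By Lemmas \ref{compatible} and \ref{starconn}, the vertex $\varphi(v)=\varphi_\mu(v)$ does not depend on the frame $\mu$ containing $v$. The map $\varphi$ sends each frame $\mu$ onto the frame $\Phi(\mu)$. By Theorem \ref{main} it is induced by an element of $\out(F_n)$, and so is $\Phi$. In particular $\Phi$ is an automorphism.

Finally, every vertex of $\B_n$ is the intersection of the frames containing it. An outer automorphism acting trivially on $\G_n$ therefore acts trivially on $\B_n$, and is trivial by Theorem \ref{main}. This proves Theorem \ref{rigid}.\qed

\end{document}
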